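# Sparsest Cut and treewidth: a ratio below 2 for series-parallel graphs, and O(log k) in single-exponential time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An instance of non-uniform Sparsest Cut consists of an $n$-vertex graph $G=(V,E)$ with nonnegative rational capacities, and nonnegative rational demands on arbitrary vertex pairs. For a cut $X\in\{0,1\}^V$, let $\mathrm{cap}(X)$ and $\mathrm{dem}(X)$ be the capacity and the demand that it separates. The goal is to minimize $\mathrm{cap}(X)/\mathrm{dem}(X)$ over cuts with $\mathrm{dem}(X)>0$. We write OPT for the minimum, $k$ for the treewidth of $G$, and "poly" for a fixed polynomial in the input length.

### Previous results

Chlamtáč, Krauthgamer and Raghavendra [CKR] obtained a ratio doubly exponential in $k$ in time $2^{O(k)}\mathrm{poly}$. Gupta, Talwar and Witmer [GTW] obtained ratio 2 in time $n^{O(k)}$. Two later papers reduced the running time:

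- Cohen-Addad, Mömke and Verdugo [CMV] give ratio 2 in time $2^{2^{O(k)}}\mathrm{poly}$.
- Chalermsook et al. [C+] give the trade-offs in the table below, including ratio $O(k^2)$ in time $2^{O(k)}\mathrm{poly}$.

A recent preprint [OAI] bounds the flow-cut gap by a function of $k$, with no explicit estimate.

To our knowledge, the ratio 2 has not been improved for any $k\ge2$. Cohen-Addad, Gupta, Klein and Li [CGKL] point out that nothing better is known even for series-parallel graphs ($k=2$). On these graphs the flow-cut gap is exactly 2 [CJLV, LR], and the gap stays at $2-\varepsilon$ after polynomially many Sherali–Adams rounds [GTW]. Under the Unique Games Conjecture, no single ratio below 2 is achievable for all constant $k$ [GTW].

### New results

**Theorem 1.** There is an absolute constant $\delta>0$ and a randomized polynomial-time algorithm that, with high probability, gives a $(2-\delta)$-approximation for non-uniform Sparsest Cut on graphs of treewidth at most 2.

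**Theorem 2.** For graphs of treewidth at most $k$, where $k\ge2$, there are deterministic algorithms with the following guarantees.

- (a) Ratio $8\lceil\log_2k\rceil+4$ in time $2^{O(k)}\mathrm{poly}$.
- (b) Ratio $\sqrt{9r+11}$ in time $2^{O(rk^{1+1/r})}\mathrm{poly}$, for each integer $1\le r\le\lceil\log_2k\rceil$.
- (c) Ratio 3 in time $2^{O(k^2)}\mathrm{poly}$.

| Time (times poly) | Best previous ratio | This paper |
|---|---|---|
| $1$, for $k=2$ | $2$ [CJLV, GTW] | $2-\delta$ |
| $2^{O(k)}$ | $O(k^2)$ [C+] | $O(\log k)$ |
| $k^{O(k)}$ | $O(\log^2k)$ [C+] | $O(\sqrt{\log k})$ |
| $2^{O(k^{1+\varepsilon}/\varepsilon)}$ | $O(1/\varepsilon^2)$ [C+] | $O(1/\sqrt\varepsilon)$ |
| $2^{O(k^2)}$ | unspecified constant [C+] | $3$ |

For treewidth $O(\log n)$, Theorem 2(a) gives ratio $O(\log\log n)$ in polynomial time.

The constant in Theorem 1 is tiny: the proof gives $\delta=2^{-4000}$, which we have not optimized. We do not beat 2 for $k\ge3$. We also do not settle the question of [C+] whether ratio 2 is possible in time $2^{O(k)}\mathrm{poly}$.

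### Ideas and credit

For Theorem 1 we bias the independent rounding of [GTW] using a semidefinite program. Beating a random assignment by a small Gaussian bias is a known idea [CW, Hås]. Here the bias must also preserve the cut probability of every edge, and it must work at unboundedly many nested scales. We use a rescaled Lévy–Ciesielski construction of Brownian motion, followed by a Lipschitz approximation.

For Theorem 2 we use the propagation rounding and variance potential of [CKR]. We remember a sparse set of ancestor bags permanently, as in [C+, CMV], and use a hierarchy of shortcuts similar to those of [C+, FL]. There are two new ingredients. Remembering one *random* extra bag can replace the whole hierarchy. A sharper analysis also makes the loss over $r$ shortcuts $O(\sqrt r)$, in place of the $O(r^2)$ of [C+].

Sections 2 and 3 are independent, and notation is local to each.

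## 2. Treewidth two

### 2.1 Monotone cuts

Add edges of capacity zero so that $G$ is a 2-tree. It is standard that a 2-tree can be built from any one of its edges $e_*=(a_*,b_*)$ by repeating the following step: *attach* a new vertex $w$ to an existing edge $e=(a,b)$, creating the edges $(a,w)$ and $(w,b)$. We orient edges as written.

This defines an *ancestry tree* with root $e_*$. The children of an edge are the vertices attached to it. The children of a vertex are the two edges it creates. The word "below" refers to this tree.

**Lemma 3.** For some choice of $e_*$, some optimal cut $X$ has $X_{a_*}=0$, $X_{b_*}=1$, and $X_a\le X_b$ on every oriented edge $(a,b)$.

*Proof.* Take an optimal cut with the fewest crossing edges. Both of its sides are connected, by an argument from [OS]. Indeed, if a side had several components, their cut capacities would sum to $\mathrm{cap}(X)$ and their cut demands would sum to at least $\mathrm{dem}(X)$. One component would then be an optimal cut with fewer crossing edges.

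Let $e_*$ be a crossing edge, with $X_{a_*}=0$. Suppose $w$ is attached to $(a,b)$ and $X_a=X_b\ne X_w$. The side containing $w$ is connected, avoids $a$ and $b$, and contains $a_*$ or $b_*$. This is impossible, since $\{a,b\}$ separates $w$ and its descendants from all other vertices. So $X_w\in\{X_a,X_b\}$ always, and monotonicity follows by induction. ∎

### 2.2 The semidefinite program

Fix $e_*$. The program has a vector $x_v$ for each vertex. Writing $z_e=x_b-x_a$ for $e=(a,b)$, its constraints are

$$x_{a_*}=0,\qquad |x_{b_*}|^2=1,\qquad \langle z_e,z_f\rangle\ge0\ \text{ for all edges }e,f,$$

$$\langle z_{aw},z_{wb}\rangle=0\ \text{ whenever $w$ is attached to }(a,b).$$

The cut of Lemma 3 is a one-dimensional solution. Put $y_{st}=|x_s-x_t|^2$. As usual, we treat semidefinite programming and Gaussian sampling as exact.

**Proposition 4.** There is an absolute constant $0<\delta_0<1/10$ with the following property. Given a feasible solution, one can sample in polynomial time a cut $X$ such that

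- $\Pr[X_a\ne X_b]=y_{ab}$ for every edge $(a,b)$, and
- $\Pr[X_s\ne X_t]\ge(1+\delta_0)\,y_{st}/2$ for every pair $s,t$.

*Proof of Theorem 1 from Proposition 4.* The case $\mathrm{OPT}=0$ is solved by inspecting the components formed by the edges of positive capacity. Otherwise put $\delta_1=\delta_0/10$. By trying polynomially many possibilities, we may assume that we know:

- the edge $e_*$;
- the largest single demand $d_*$ separated by the cut of Lemma 3;
- a number $\lambda$ with $(1+\delta_1)\mathrm{OPT}\le\lambda\le(1+\delta_1)^2\mathrm{OPT}$.

Delete all demands larger than $d_*$. This preserves the ratio of that cut and does not decrease the ratio of any other cut.

Let $D=\sum\mathrm{dem}_{st}\,y_{st}$ and $K=\sum\mathrm{cap}_{ab}\,y_{ab}$. Maximize $D-K/\lambda$ over the program. The optimal cut has value at least $\delta_1d_*/2$. So the solution satisfies $K\le\lambda D$ and $D\ge\delta_1d_*/2$.

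For the sampled cut, let

$$W=\mathrm{dem}(X)-\frac{1+\delta_0/2}{2\lambda}\,\mathrm{cap}(X).$$

Then $\mathbb EW\ge\delta_0D/4=\Omega(d_*)$, while $W\le n^2d_*$ always. Hence $\Pr[W>0]=\Omega(n^{-2})$. A cut with $W>0$ has ratio less than

$$\frac{2\lambda}{1+\delta_0/2}\le(2-\delta_0/2)\,\mathrm{OPT}.$$

Repeat polynomially many times and return the best cut. ∎

The rest of this section proves Proposition 4. We use the constants

$$C=400\cdot2^{200},\qquad\kappa=\frac1{200C^3},\qquad\eta=\frac{\kappa^2}{800},\qquad\delta_0=\frac{\eta^3}3 .$$

### 2.3 Chains and the plain rounding

For a function $q$ on vertices and an edge $e=(a,b)$, write $q(e)=q_b-q_a$. Let $\pi_e=|z_e|^2$. If $w$ is attached to $(a,b)$, then $\pi_{ab}=\pi_{aw}+\pi_{wb}$. So there is a function $p:V\to[0,1]$ with $p_{a_*}=0$ and $p(e)=\pi_e$ for every edge.

A *chain* is a path obtained from $e_*$ by repeatedly replacing an edge $(a,b)$ by $(a,w),(w,b)$, where $w$ is attached to $(a,b)$.

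The vectors $z_e$ along a chain are pairwise orthogonal. This follows by induction: if $z_f$ is orthogonal to $z_{aw}+z_{wb}$, then nonnegativity of the inner products makes it orthogonal to both terms. Therefore

$$\text{on any chain, }\ x_v\mapsto\mathbf 1_{[0,p_v]}\in L_2[0,1]\ \text{ preserves inner products.}\tag{1}$$

Both of our roundings set $X_{a_*}=0$ and $X_{b_*}=1$ and then work downwards. Let $w$ be attached to $e=(a,b)$. If $e$ is not cut, then $w$ copies the common label of $a$ and $b$. If $e$ is cut, a fresh coin sets

$$X_w=1\quad\text{with probability}\quad(q_w-q_a)/q(e).\tag{2}$$

Exactly one edge of each chain is cut.

The **plain rounding** uses $q=p$. The probabilities in (2) telescope, so each edge $e$ is cut with probability $\pi_e$.

Suppose $s$ and $t$ lie on a common chain. Any rounding of the above form that cuts each edge $e$ with probability $\pi_e$ separates them with probability $|p_s-p_t|$. By (1), this equals $y_{st}$.

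Otherwise we call $s,t$ a *parallel pair*. Their lowest common ancestor is then an edge $e=(a,b)$, and they can be separated only when $e$ is cut. For such a pair write

$$\pi=\pi_e,\qquad y=y_{st},\qquad\beta=\pi-y,$$

$$u_v=2p_v-p_a-p_b\ \ (v=s,t),\qquad\omega=|u_s-u_t|/2 .$$

Put $s^1=x_s-x_a$ and $s^0=x_b-x_s$, and define $t^1,t^0$ likewise. These are sums of edge vectors, so $P_{ij}=\langle s^i,t^j\rangle\ge0$. We have $s^0+s^1=t^0+t^1=z_e$, with $s^0\perp s^1$ and $t^0\perp t^1$. It follows that

$$y=P_{01}+P_{10},\qquad\beta=P_{00}+P_{11},\qquad u_s+u_t=2(P_{11}-P_{00}).$$

Thus $y\le\pi$ and $|u_s+u_t|\le2\beta$. If $\pi=0$ there is nothing to prove, so assume $\pi>0$.

Given that $e$ is cut, the plain rounding labels $s$ and $t$ independently, with $\Pr[X_v=1]=(1+u_v/\pi)/2$. Since $u_su_t\le\beta^2-\omega^2$,

$$\Pr_{\rm plain}[X_s\ne X_t]=\frac12\Big(\pi-\frac{u_su_t}\pi\Big)\ge\frac12\Big(y+\frac{\beta y}\pi+\frac{\omega^2}\pi\Big)\ge\frac y2\Big(1+\frac\beta\pi+\frac{\omega^2}{\pi^2}\Big).\tag{3}$$

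Call the pair *tight* if $\beta\le\eta^2\pi$ and $\omega\le\eta\pi$. By (3), a parallel pair that is not tight is separated with probability at least $(1+\eta^2)y/2$. A tight pair satisfies

$$|u_s|,\ |u_t|\le\beta+\omega\le2\eta\pi.\tag{4}$$

### 2.4 The tilted rounding

Choose $J$ uniformly from $\{0,\dots,199\}$. For an edge with $\pi_e>0$, let $\gamma(e)$ be the unique number of the form $2^{J+200i}$, $i\in\mathbb Z$, with

$$\gamma(e)<\pi_e\le2^{200}\gamma(e).$$

Link an edge to its grandparent in the ancestry tree when their values of $\gamma$ agree. The connected components are called *regions*. Each region $R$ has a top edge $e_R$ and a common value $\gamma$. A vertex belongs to $R$ if the edge it is attached to does.

For $w$ attached to $e=(a,b)$, put

$$\alpha_w=\pi_{aw}/\pi_e,\qquad\varphi_w=x_w-(1-\alpha_w)x_a-\alpha_wx_b,$$

with $\alpha_w=0$ if $\pi_e=0$.

Each region $R$ draws its own independent standard Gaussian vector $g=g_R$. It defines two functions $Y$ and $h$ on the endpoints of $e_R$ and on all vertices below $e_R$. Both vanish at the endpoints of $e_R$. For $w$ attached to $e=(a,b)$ they are defined as follows.

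- If $w\in R$, then
$$Y_w=(1-\alpha_w)Y_a+\alpha_wY_b+\sqrt{\pi_e}\,\langle g,\varphi_w\rangle,$$
and $h_w$ is the point closest to $Y_w$ in
$$[h_a-C\pi_{aw},\,h_a+C\pi_{aw}]\ \cap\ [h_b-C\pi_{wb},\,h_b+C\pi_{wb}].$$
- If $w\notin R$, then $Y_w=(1-\alpha_w)Y_a+\alpha_wY_b$ and $h_w=(1-\alpha_w)h_a+\alpha_wh_b$.

By induction, the intersection is nonempty and

$$|h(f)|\le C\pi_f\quad\text{for every edge $f$ below }e_R.\tag{5}$$

Replacing $g$ by $-g$ negates $h$, so $\mathbb E_g\,h=0$.

Set $q^R=p+\kappa h$. By (5), $q^R(f)$ lies between $\pi_f/2$ and $3\pi_f/2$. The **tilted rounding** applies (2) with $q=q^R$ at each vertex of $R$. Edges with $\pi_f=0$ are never cut.

**Lemma 5.** Fix $J$. The tilted rounding cuts each edge $f$ with probability $\pi_f$. For a parallel pair whose lowest common ancestor $e=(a,b)$ lies in $R$,

$$\Pr_{\rm tilt}[X_s\ne X_t]=\frac12\Big(\pi-\mathbb E_{g_R}\frac{(u_s+\kappa A_s)(u_t+\kappa A_t)}{q^R(e)}\Big),\tag{6}$$

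where $A_v=2h_v-h_a-h_b$.

*Proof.* We prove two statements by induction on regions, from the bottom up.

1. Given $g_R$, and given that an edge $e\in R$ is cut, an edge $f$ at or below $e$ is cut with probability $q^R(f)/q^R(e)$.
2. Given that $e_R$ is cut, an edge $f$ at or below $e_R$ is cut with probability $\pi_f/\pi_{e_R}$.

For statement 1, we may assume $\pi_f>0$. The probabilities (2) telescope inside $R$. Suppose the path from $e$ to $f$ leaves $R$, and let $f'$ be its first edge outside $R$. Then $f'$ is the top edge of a lower region, and the randomness used below $f'$ is fresh. By statement 2 for that region, the remaining factor is $\pi_f/\pi_{f'}$. This equals $q^R(f)/q^R(f')$, because $q^R$ is an affine function of $p$ below $f'$.

The event that $e_R$ is cut is independent of $g_R$. Also $q^R(e_R)=\pi_{e_R}$ and $\mathbb E\,q^R(f)=\pi_f$. So statement 1 implies statement 2. For the root region, statement 2 is the first claim of the lemma.

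Now fix $g_R$. The edge $e$ is cut with probability $q^R(e)$. Given this, $X_s$ and $X_t$ are independent, since they use disjoint sets of coins and disjoint sets of lower regions. Summing statement 1 along a chain from $a$ to $v\in\{s,t\}$ shows that $X_v=1$ with conditional probability

$$\frac{q^R_v-q^R_a}{q^R(e)}=\frac12\Big(1+\frac{u_v+\kappa A_v}{q^R(e)}\Big).$$

Averaging over $g_R$ gives (6). ∎

### 2.5 The function h stays close to Y

Fix $J$ and a region $R$. Put $\sigma^2=2^{200}\gamma$, and let $\|\cdot\|$ denote the $L_2$ norm over $g$.

For a vertex $v$ below $e_R$, let $e_0=e_R,\ w_0,\ e_1,\ w_1,\dots,\ w_d=v$ be the path to $v$ in the ancestry tree. Let $\Gamma(v)$ consist of $w_0,\dots,w_d$ and the endpoints of $e_R$. These vertices lie on one chain.

Under (1), each edge corresponds to an interval. The vector $\varphi_{w_i}$ becomes a function of mean zero, supported on the interval of $e_i$ and constant on each of the two subintervals created by $w_i$. So the $\varphi_{w_i}$ are Haar functions: they are orthogonal to each other and to $z_{e_R}$.

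Let $T_v$ be the linear map that multiplies $\varphi_{w_i}$ by $\sqrt{\pi_{e_i}}$ for each $i$ with $\pi_{e_i}>\gamma$, and that vanishes on the orthogonal complement of those vectors. Its operator norm is at most $\sigma$. If $a_R$ is the tail of $e_R$, then

$$Y_u=\langle g,\,T_v(x_u-x_{a_R})\rangle\qquad\text{for }u\in\Gamma(v).\tag{7}$$

Indeed, both sides vanish at the endpoints of $e_R$ and obey the same recursion.

**Lemma 6.** $\|h_v-Y_v\|\le\gamma/200$ for every $v$ at which these functions are defined.

*Proof.* Outside $R$, the function $h-Y$ is extended by fixed convex combinations. So it suffices to treat $v\in R$.

Let $v$ be attached to $(a,b)$. By the definition of $h_v$,

$$h_v\le\max\{Y_v,\ h_a-C\pi_{av},\ h_b-C\pi_{vb}\}.$$

Induction and the triangle inequality give

$$h_v\le\max_{u\in\Gamma(v)}\big(Y_u-C|p_u-p_v|\big).$$

The symmetric lower bound also holds. Hence $|h_v-Y_v|\le\Psi(\xi)$, where $\xi_u=Y_u-Y_v$ and

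$$\Psi(\xi)=\max\Big\{0,\ \max_{u\in\Gamma(v)}\big(|\xi_u|-C|p_u-p_v|\big)\Big\}.$$

Let $B$ be a two-sided standard Brownian motion. By (1), the Gram matrix of the vectors $x_u-x_v$ is the covariance matrix of $(B_{p_u-p_v})_u$. By (7) and the bound on the norm of $T_v$, the covariance of $\xi$ is at most $\sigma^2$ times this matrix in the semidefinite order. So $(\sigma B_{p_u-p_v})_u$ has the law of $\xi$ plus an independent centered Gaussian vector. Since $\Psi^2$ is convex, Jensen's inequality gives

$$\mathbb E\,\Psi(\xi)^2\le\mathbb E\,\Psi\big((\sigma B_{p_u-p_v})_u\big)^2 .$$

It is classical that $\sup_{\tau\ge0}(\sigma B_\tau-C\tau)$ is exponentially distributed with mean $\sigma^2/(2C)$. Its second moment is therefore $\sigma^4/(2C^2)$. On the right-hand side, $\Psi$ is at most the largest of four such variables, one for each sign and each direction of time. Thus

$$\|h_v-Y_v\|\le\sqrt2\,\sigma^2/C\le\gamma/200.\qquad∎$$

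### 2.6 Tight pairs are negatively correlated

**Lemma 7.** For a tight pair, $\mathbb E[A_sA_t]\le-\pi^2/20$, where the expectation is over both $J$ and $g$.

*Proof.* Fix $J$, and let $R$ be the region of $e=(a,b)$. Then $\gamma<\pi$ and $\sigma\le2^{100}\sqrt\pi$.

Put $Z_v=2x_v-x_a-x_b$ for $v=s,t$. Under (1), $Z_s$ equals $+1$ on $[p_a,p_s]$ and $-1$ on $[p_s,p_b]$. Hence $|Z_s|^2=\pi$, and likewise $|Z_t|^2=\pi$. Consequently

$$|Z_s-Z_t|^2=4y,\qquad|Z_s+Z_t|^2=4\beta.\tag{8}$$

By (7) and Lemma 6,

$$\|A_s-\langle g,T_sZ_s\rangle\|\le4\gamma/200\le0.02\pi.\tag{9}$$

Expand $Z_s$ in the Haar functions on the path from $e$ to $s$:

$$Z_s=\frac{u_s}\pi z_e+\sum_i\zeta_i,$$

where $\zeta_i$ is a multiple of $\varphi_{w_i}$. The first term has length at most $2\eta\sqrt\pi$ by (4). So its image under $T_s$, or under $T_s-\sqrt\pi\,I$, has length at most $2^{102}\eta\pi\le0.002\pi$.

The map $T_s$ multiplies each $\zeta_i$ by a number in $[0,\sqrt\pi]$. With (9), this gives $\|A_s\|\le1.022\pi$. The same holds for $t$. So for every $J$,

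$$\mathbb E_g[A_sA_t]\le1.1\pi^2.\tag{10}$$

Now suppose that $\gamma\le\pi/128$. The functions $\varphi_{w_j}$ with $j\ge i$ are supported on an interval of length $\pi_{e_i}$, on which $Z_s$ takes values $\pm1$. Bessel's inequality gives

$$\sum_{j\ge i}|\zeta_j|^2\le\pi_{e_i}.$$

So the measure that puts mass $|\zeta_i|^2$ at the point $\pi_{e_i}$ gives mass at most $\tau$ to each interval $[0,\tau]$.

The function $F(\tau)=(\sqrt\pi-\sqrt\tau\,\mathbf 1_{\tau>\gamma})^2$ is nonnegative and nonincreasing on $[0,\pi]$. Integrating over its level sets,

$$\Big|(T_s-\sqrt\pi\,I)\sum_i\zeta_i\Big|^2=\sum_iF(\pi_{e_i})|\zeta_i|^2\le\int_0^\pi F(\tau)\,d\tau\le\frac{\pi^2}6+\pi\gamma\le(0.418\pi)^2 .$$

Adding the three errors gives

$$\|A_s-\sqrt\pi\langle g,Z_s\rangle\|\le(0.02+0.002+0.418)\pi=0.44\pi,$$

and the same holds for $t$. By (8) and tightness,

$$\|A_s+A_t\|\le2(0.44+\eta)\pi,\qquad\|A_s-A_t\|\ge2(0.56-\eta)\pi .$$

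Therefore

$$\mathbb E_g[A_sA_t]\le\big((0.44+\eta)^2-(0.56-\eta)^2\big)\pi^2\le-0.1\pi^2.\tag{11}$$

The interval $(\pi/128,\pi)$ contains at most seven powers of two. So $\gamma(e)>\pi/128$ for at most 7 of the 200 values of $J$. By (10) and (11),

$$\mathbb E[A_sA_t]\le(-0.1\cdot0.965+1.1\cdot0.035)\pi^2\le-\pi^2/20.\qquad∎$$

*Proof of Proposition 4.* Consider a tight pair. By (5), $|A_s|,|A_t|\le C\pi$ and $|q^R(e)-\pi|\le\kappa C\pi\le\pi/2$. Together with (4), this gives

$$\Big|\frac{(u_s+\kappa A_s)(u_t+\kappa A_t)}{q^R(e)}-\frac{\kappa^2A_sA_t}\pi\Big|\le8\eta\pi+2\kappa^3C^3\pi=0.02\,\kappa^2\pi .$$

The first error comes from the terms involving $u_s$ or $u_t$, and the second from changing the denominator. By (6) and Lemma 7,

$$\Pr_{\rm tilt}[X_s\ne X_t]\ge(1+0.03\kappa^2)\,\frac\pi2\ge(1+\eta)\,\frac y2 .$$

Use the tilted rounding with probability $\eta^2/3$, and the plain rounding otherwise. There are three kinds of pairs.

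- Pairs on a common chain, including all edges, are separated with probability exactly $y_{st}$.
- Tight parallel pairs are separated with probability at least $(1+\eta^3/3)y/2$, by (3) and the bound just proved.
- Other parallel pairs are separated with probability at least $(1-\eta^2/3)(1+\eta^2)y/2\ge(1+\eta^2/3)y/2$.

This proves Proposition 4, and hence Theorem 1. ∎

## 3. General treewidth

### 3.1 Levels and shortcuts

Fix an integer $1\le r\le\lceil\log_2k\rceil$. Put $b=\lceil k^{1/r}\rceil$ and $L=b^r$, so that $k\le L\le2k^2$.

We use two known results.

- A tree decomposition of width at most $2k+1$ can be found in time $2^{O(k)}n$ [Kor].
- A decomposition of width $w$ can be converted in polynomial time into a rooted one of width at most $3w+2$ and depth $O(\log n)$ [Bod].

Let $B_u$ be the bag at node $u$ of the resulting decomposition. Let $D$ be the least multiple of $L$ exceeding its depth. For each vertex $v$, hang from a bag containing $v$ a new path of copies of that bag, ending in a leaf $\ell_v$ at depth $D$.

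Call a level (a depth) *permanent* if it is divisible by $L$. For any other level $j$, let $b^{\nu(j)}$ be the largest power of $b$ dividing $j$. Let $j^+$ be the least multiple of $b^{\nu(j)+1}$ that exceeds $j$. We need three facts.

- **(F1)** If $a<j<a^+$, then $j$ is not permanent and $j^+\le a^+$. Indeed, $j$ is not a multiple of $b^{\nu(a)+1}$, so $\nu(j)\le\nu(a)$.
- **(F2)** For each $j$, at most $(b-1)r$ levels $a$ satisfy $a<j<a^+$. There are at most $b-1$ for each value of $\nu(a)$.
- **(F3)** Iterating $j\mapsto j^+$ reaches a permanent level in at most $r$ steps, since $\nu$ increases at each step.

### 3.2 The relaxation and the rounding

Each node $u$ at level $j$ carries a list $\Lambda_u$ of *stored* levels $a$, each satisfying $a<j<a^+$. The list at the root is empty.

To form the list of a child $u'$, start from $\Lambda_u$. If $j$ is not permanent, possibly add $j$. Then delete every $a$ with $a^+=j+1$. We use one of two policies for adding $j$.

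- **Policy All.** Always add $j$. Here we set $\theta=1$.
- **Policy One.** This is used with $r=\lceil\log_2k\rceil$, so $b=2$. If $\Lambda_u$ is empty, add $j$ with probability $\theta=1/(2r)$, using an independent coin for each tree edge $uu'$. If $\Lambda_u$ is not empty, do not add $j$.

Lists have size at most $M$, where $M=(b-1)r$ under Policy All and $M=1$ under Policy One.

The *memory* $S_u$ is the union of $B_u$ and the bags of those ancestors of $u$ whose levels are permanent or lie in $\Lambda_u$. For a child $u'$ of $u$,

$$S_{u'}\subseteq S_u\cup B_{u'},\qquad|S_u|=O\big(k(D/L+M)\big)=O(\log n+kM).$$

**The relaxation.** Let $\mathcal S$ consist of all sets $S_u\cup B_{u'}\cup\{s,t\}$. Here $uu'$ ranges over tree edges, $\Lambda_u$ over the lists allowed by the policy, and $s,t$ over $V$. This family has polynomial size.

The relaxation asks for a probability distribution on $\{0,1\}^S$ for each $S\in\mathcal S$, such that any two agree on their common coordinates. We write $\mu$ for these local laws. The expectation $\mathbb E_\mu$ is well defined for any function whose variables lie in one member of $\mathcal S$. With $y_{st}=\mathbb E_\mu|x_s-x_t|$, we minimize

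$$\frac{\sum\mathrm{cap}_{st}\,y_{st}}{\sum\mathrm{dem}_{st}\,y_{st}}.$$

This becomes a linear program if we leave the common total mass free and fix the denominator to 1. Its size is $2^{O(kM)}\mathrm{poly}$, and its value $\lambda$ is at most OPT.

**The rounding.** Sample the labels $X$ on the root bag from $\mu$. On moving from $u$ to a child $u'$, sample the labels on $B_{u'}\setminus S_u$ from $\mu$, conditioned on the labels of $S_u$. The bags containing a vertex form a subtree, so each vertex is labeled exactly once.

**Lemma 8.** Conditioned on all the storing coins, the labels on $S_u\cup B_{u'}$ have law $\mu$, for every tree edge $uu'$. In particular, each edge $st$ of $G$ is cut with probability $y_{st}$.

*Proof.* The lists depend only on the coins. If the labels on $S_u$ have law $\mu$, then so do the labels on $S_u\cup B_{u'}$, by the sampling rule. The same then holds on the subset $S_{u'}$. Induct from the root. ∎

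We also need a triangle inequality for the local laws.

**Lemma 9.** Let $g_0=x_s,\ g_1,\dots,\ g_q=x_t$ be real functions of the labels. Suppose that for each $j$, the variables of $g_j$ and $g_{j+1}$, together with $s$ and $t$, lie in one member of $\mathcal S$. Then

$$y_{st}\le\sum_j\mathbb E_\mu|g_j-g_{j+1}|.$$

*Proof.* By consistency, $\mathbb E_\mu[(x_s-x_t)g_j]$ does not depend on which local law is used to compute it. So the following sum telescopes:

$$y_{st}=\mathbb E_\mu(x_s-x_t)^2=\sum_j\mathbb E_\mu\big[(x_s-x_t)(g_j-g_{j+1})\big].$$

Now use $|x_s-x_t|\le1$. ∎

### 3.3 Two martingales

Fix $s\ne t$. Let $u$ be the lowest common ancestor of $\ell_s$ and $\ell_t$.

Under Policy One, let $\mathcal E$ be the event that $\Lambda_u$ is empty. By (F2) and a union bound, $\Pr[\mathcal E]\ge1-r\theta=1/2$. Under Policy All, let $\mathcal E$ be the sure event. We condition on $\mathcal E$ throughout the analysis of this pair, and put

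$$A=\Pr[X_s\ne X_t\mid\mathcal E].$$

Let $a_0$ be the level of $u$. Set $a_{j+1}=a_j^+$ until a permanent level $a_m$ is reached. By (F3), $m\le r$. Let $u_j$ be the ancestor of $\ell_s$ at level $a_j$.

The sets $S_j=S_{u_j}$ are deterministic. This is clear under Policy All. Under Policy One, (F1) shows that a list that is empty at level $a_j$ is empty again at level $a_{j+1}$. Put $S_{m+1}=\{s\}$.

Let $N_j$ be the conditional probability that $X_s=1$, given everything sampled on the path from the root down to $u_j$. Put $N_{m+1}=X_s$. Then $(N_j)$ is a martingale.

The process below $u_j$ depends on the past only through the list at $u_j$ and the labels on $S_j$. Moreover, if $s$ has already been labeled, then $s\in B_{u_j}$. Hence

$$N_j=f_j(X|_{S_j})$$

for a fixed function $f_j$ with values in $[0,1]$, and $f_{m+1}=x_s$. Define $N'_j$ and $f'_j$ in the same way for $t$.

Write $v(a)=a(1-a)$, and put

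$$V_s=\mathbb E\,v(N_0),\qquad V_t=\mathbb E\,v(N'_0),\qquad\Delta=\mathbb E(N_0-N'_0)^2 .$$

Given the history at $u$, the two branches are independent. Therefore

$$A=\mathbb E\big[N_0(1-N_0')+N_0'(1-N_0)\big]=V_s+V_t+\Delta.\tag{12}$$

**Lemma 10.** For $0\le j\le m$, the set $S_j\cup S_{j+1}\cup\{s,t\}$ lies in a member of $\mathcal S$. Moreover,

$$\mathbb E_\mu\,v(f_j)\le V_s,\qquad\sum_{j=0}^m\mathbb E_\mu(f_{j+1}-f_j)^2\le V_s/\theta .$$

The same statements hold for $t$.

*Proof.* Let $j<m$. With probability $\theta$, the level $a_j$ is stored on the tree edge leaving $u_j$ towards $\ell_s$. Suppose this happens, and let $w$ be the parent of $u_{j+1}$. By (F1), no level in the list at $u_j$ is deleted before level $a_{j+1}$. So $S_j\subseteq S_w$, and hence

$$S_j\cup S_{j+1}\subseteq S_w\cup B_{u_{j+1}}.$$

For $j=m$, the list at $u_m$ is empty by (F1). So $S_m$ consists of permanent bags, and $S_m\cup\{s\}\subseteq S_{\ell_s}$ always.

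This proves the first claim. By Lemma 8, it also gives

$$\mathbb E(N_{j+1}-N_j)^2\ge\theta\,\mathbb E_\mu(f_{j+1}-f_j)^2 .$$

The left-hand sides sum to $\mathbb EX_s^2-\mathbb EN_0^2=V_s$. Finally, Lemma 8 and the concavity of $v$ give $\mathbb E_\mu v(f_j)=\mathbb E\,v(N_j)\le V_s$. ∎

Let $g_0,\dots,g_q$ be the sequence $f_{m+1},\dots,f_0,f'_0,\dots,f'_{m+1}$. It satisfies the hypothesis of Lemma 9. Since $v(g_0)=v(g_q)=0$, Lemma 10 and (12) give

$$\sum_j\mathbb E_\mu\,v(g_j)\le(r+1)A,\qquad\sum_j\mathbb E_\mu(g_{j+1}-g_j)^2\le A/\theta.\tag{13}$$

### 3.4 Proof of Theorem 2

In each case we first show that $y_{st}\le\rho\Pr[X_s\ne X_t]$, where $\rho$ is the claimed ratio.

**Part (a).** Use Policy One. For $a,c\in[0,1]$,

$$|a-c|\le a+c-2ac=v(a)+v(c)+(a-c)^2 .$$

Lemma 9 and (13) give

$$y_{st}\le2(r+1)A+2rA=(4r+2)A.$$

Since $\Pr[\mathcal E]\ge1/2$, we may take $\rho=8r+4$.

**Part (b).** Use Policy All. Let $\Theta(a)=3a^2-2a^3$. This function fixes 0 and 1, and $0\le\Theta'\le3/2$ on $[0,1]$. Direct expansion gives

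$$\Theta(a)-\Theta(c)=(a-c)\big(3v(a)+3v(c)+(a-c)^2\big).$$

By the mean value theorem, the last factor is at most $3/2$. Hence

$$|\Theta(a)-\Theta(c)|\le|a-c|\sqrt{\tfrac32\big(3v(a)+3v(c)+(a-c)^2\big)}.\tag{14}$$

Apply Lemma 9 to the functions $\Theta(g_j)$. Then (14), Cauchy–Schwarz and (13) give

$$y_{st}\le\sqrt A\cdot\sqrt{\tfrac32\big(6(r+1)A+A\big)}\le\sqrt{9r+11}\;A .$$

**Part (c).** Use Policy All with $r=1$, so that $m\le1$. If $m=0$, repeat the first term of each martingale, so that $f_1=f_0$ and $f'_1=f'_0$. Put $c=(f_0+f_0')/2$, which is a function of the labels on $S_u$. Apply Lemma 9 to the sequence

$$x_s,\quad\Theta(f_1),\quad\Theta(c),\quad\Theta(f_1'),\quad x_t .$$

Since $\theta=1$, the proof of Lemma 10 shows that each consecutive pair has the same law under $\mu$ as under the rounding. Define

$$W=\mathbb E\,v(N_1)+\mathbb E\,v(N_1'),\qquad Q=\mathbb E(N_1-c)^2+\mathbb E(N_1'-c)^2 .$$

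The martingale property and (12) give

$$Q=V_s+V_t-W+\Delta/2\le A-W,\qquad2\,\mathbb E\,v(c)=V_s+V_t+\Delta/2\le A .$$

For the two outer steps, note that $\Theta(a)-a=v(a)(2a-1)$. Therefore

$$\mathbb E|X_s-\Theta(N_1)|=\mathbb E\big[2v(N_1)+(\Theta(N_1)-N_1)(1-2N_1)\big]\le2\,\mathbb E\,v(N_1).$$

So the outer steps contribute at most $2W\le2(A-Q)$ in total.

By (14) and Cauchy–Schwarz, the two inner steps contribute at most

$$\sqrt{\tfrac32Q\,\big(3W+6\,\mathbb E\,v(c)+Q\big)}\le\sqrt{9AQ-3Q^2}\le A+2Q .$$

The last inequality is equivalent to $A^2-5AQ+7Q^2\ge0$, which always holds. Adding the contributions gives $y_{st}\le3A$.

**Finding the cut.** In all three cases, Lemma 8 and the bound just proved give

$$\mathbb E\big[\rho\lambda\,\mathrm{dem}(X)-\mathrm{cap}(X)\big]\ge0,\qquad\mathbb E\,\mathrm{dem}(X)>0,$$

where the expectations are now unconditional.

The rounding is a Markov process on the tree. The state at $u$ is the list $\Lambda_u$ together with the labels on $S_u$, so there are $2^{O(kM)}\mathrm{poly}$ states per node. Given the states on a connected set of nodes containing the root, every conditional separation probability can be computed by multiplying transition matrices along tree paths.

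Fix the states one at a time, from the root downwards. At each step choose a state of positive conditional probability that lexicographically maximizes the pair of conditional expectations above. By averaging, this pair never decreases lexicographically. So the final cut has $\mathrm{dem}(X)>0$ and

$$\mathrm{cap}(X)/\mathrm{dem}(X)\le\rho\lambda\le\rho\,\mathrm{OPT}.$$

The total time is $2^{O(kM)}\mathrm{poly}$. We have $M=1$ in (a), $M\le rk^{1/r}$ in (b), and $M\le k$ in (c). ∎
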